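# Entanglement-Free Phase Estimation Within a Factor of 4/3 of the Heisenberg Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**—A completely unknown phase can be estimated with an error scaling at the Heisenberg limit, $\pi/N$, by sending unentangled qubits through a phase gate $N$ times in total and measuring them one at a time. Simulations gave a multiplicative overhead of 1.53 in 2009, since lowered to about 1.43, while the proved overheads exceed 10. We prove three results using the same operations. First, the exact Heisenberg limit is attained with a heralded success probability above $8/\pi^2\approx81\%$. Second, if an estimate must always be returned and the mean number of passes is counted, the overhead can be made less than 1.083. Third, if an estimate must always be returned and the budget of $N$ passes may never be exceeded, the overhead can be made less than $4/3$. None of the results relies on simulation.

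## I. Introduction

The accuracy of an interferometric phase measurement is limited by the number of times $N$ that the phase shift is applied. For a completely unknown phase, the smallest possible error is asymptotically $\pi/N$, the Heisenberg limit (HL) [1]–[3]. An algorithm whose error is $C\pi/N$ is said to have *overhead* $C$.

Higgins *et al.* [4] showed that a constant overhead is possible without entanglement, by generalizing the quantum phase estimation algorithm (QPEA) [5], [6]. Wiseman *et al.* [7] reported a numerical overhead of 1.53 for the best algorithm of that family, and suggested that single-qubit measurement and control could not do much better. By also choosing the numbers of passes adaptively, de Neeve *et al.* [8] obtained about 1.43, again numerically. We know of no better method with these resources. Rigorous constants are much larger. The one quoted in [7] is $150/\pi\approx48$, and later analyses [9], [10] still give more than 10.

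Smaller overheads are known when entangling operations are allowed. Product states come within a few percent of the HL if they are measured jointly [11], and two control qubits with entangling gates reach it exactly [12]. Joint measurements with an inconclusive outcome can also raise product states to the HL [13], [14].

Here we use only the operations of [4], [7], [8]. The main idea is to measure each bit of the phase twice, and to treat a disagreement as a warning that the estimate is unreliable. After fixing the rules (Sec. II), we show that agreement can herald exactly the optimal error distribution (Sec. III). Repeating until success gives an overhead below 1.083 in the mean number of passes (Sec. IV). Finally, we prove an overhead below $4/3$ for a fixed number of passes (Sec. V). It is this last figure that should be compared with 1.53 and 1.43.

## II. The Problem and Its Limit

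### A. Rules and Notation

We are given the gate $\exp(i\phi|1\rangle\langle1|)$, and each application of it is called a *pass*. The error of an estimate is $\epsilon=\phi-\phi_{\rm est}$. The figure of merit is the Holevo variance,
$$V=|\langle e^{i\epsilon}\rangle|^{-2}-1,$$
where the average is over the results and over a uniformly distributed $\phi$.

All our algorithms use one qubit at a time. It is prepared in $|+\rangle$, makes $p$ passes, receives a known phase shift, and is measured in the $X$ basis. We keep a running estimate $\phi_{\rm est}$ and set the known phase to $p\phi_{\rm est}+\alpha$. The results then have probabilities
$$\Pr(\pm)=\tfrac12[1\pm\cos(p\epsilon-\alpha)].\tag{1}$$

The initial estimate is uniformly random. The values of $p$ and $\alpha$, and the shifts made to the estimate, do not depend on that initial value. Hence the joint distribution of the results and the error is the same for every $\phi$.

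We say that an event has *density* $f$ if the probability that it has occurred, with the current error in $d\epsilon$, is $f\,d\epsilon/2\pi$. Initially $f=1$. A result multiplies $f$ by (1), a shift of the estimate translates $f$, and the densities of disjoint events add.

### B. The Heisenberg Limit

Write $L=N+2$ and $\beta=\pi/L$. The minimum variance with $N$ passes is [1]–[3]
$$\text{HL}:\quad V=\tan^2\beta.\tag{2}$$
It is attained by a canonical phase measurement on the entangled state with amplitudes $\sqrt{2/L}\,\sin[(n+1)\beta]$, for $n=0,\dots,N$. The resulting error density is
$$f_{\rm opt}(\epsilon)=\frac{2\sin^2\beta}{L}\,\frac{\cos^2(L\epsilon/2)}{(\cos\epsilon-\cos\beta)^2}.\tag{3}$$

The same benchmark applies if runs may be discarded, or may stop at different times. To see this, consider any algorithm, with or without entanglement, and a measurement record that has used $n$ passes. Its amplitudes are polynomials of degree at most $n$ in $e^{i\phi}$. Its likelihood is therefore a nonnegative trigonometric polynomial of degree at most $n$.

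Fejér's inequality [15] states that the first Fourier coefficient of such a polynomial has modulus at most $\cos[\pi/(n+2)]$ times the zeroth. This factor is concave in $n\ge0$, so averaging over any set of records gives
$$|\langle e^{i\epsilon}\rangle|\le\Big\langle\cos\frac{\pi}{n+2}\Big\rangle\le\cos\frac{\pi}{\langle n\rangle+2}.\tag{4}$$
Thus the overhead is at least 1 in each of the three settings below.

## III. The Twin QPEA

The two-qubit scheme of [12] writes the optimal state as a *sum* of two phase-shifted QPEA states, which requires entanglement. We use instead the fact that (3) is a *product* of two shifted QPEA distributions.

Take two qubits with $2^k$ passes for each $k=K,K-1,\dots,0$, in that order. Then $N=2(2^{K+1}-1)$ and $L=2^{K+2}$. Measure the pair at level $k$ with $\alpha=2^k\beta$ and $\alpha=-2^k\beta$, and update the estimate as follows.

1. At level $K$, accept all four results. For $(+,+)$, $(+,-)$, $(-,-)$ and $(-,+)$, add respectively $0$, $1$, $2$ and $3$ times $\pi/2^{K+1}$ to the estimate.
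2. At each later level, leave the estimate unchanged for $(+,+)$, and add $\pi/2^k$ for $(-,-)$. If the two results differ, declare failure.

We claim that, for every $K\ge0$ and every $\phi$,
$$\text{Twin QPEA}:\quad \Pr(\text{success})=\frac{8}{L^2\sin^2\beta}>\frac{8}{\pi^2},\qquad V_{\rm success}=\tan^2\beta.\tag{5}$$

At level $K$ the offsets are $\pm\pi/4$. By (1), the four likelihoods are then translates of one another, by exactly the shifts in rule 1. At a later level, the likelihood of $(-,-)$ is that of $(+,+)$ translated by $\pi/2^k$. This translation leaves all earlier factors unchanged, because their numbers of passes are multiples of $2^{k+1}$.

Hence the $4\cdot2^K=L$ successful records all have the same likelihood as a function of the final error. The density of success is
$$f(\epsilon)=L\prod_{k=0}^{K}\cos^2\frac{2^k(\epsilon-\beta)}{2}\,\cos^2\frac{2^k(\epsilon+\beta)}{2}.$$
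Now use
$$\prod_{k=0}^K\cos\frac{2^kt}{2}=\frac{\sin(2^Kt)}{2^{K+1}\sin(t/2)}$$
with $t=\epsilon\mp\beta$. Since $2^{K+1}\beta=\pi/2$, the two numerators multiply to $-\frac12\cos(L\epsilon/2)$. The two denominators multiply to $\frac18L^2(\cos\beta-\cos\epsilon)$. Therefore
$$f(\epsilon)=\frac{16}{L^3}\,\frac{\cos^2(L\epsilon/2)}{(\cos\epsilon-\cos\beta)^2}=\frac{8}{L^2\sin^2\beta}\,f_{\rm opt}(\epsilon),$$
which proves (5).

These are the same qubits and passes as in the $M=2$ algorithm of [4], [7], whose unconditional variance scales only as $1/N$. The number $8/\pi^2$ is also familiar as a lower bound on the probability that one QPEA returns a grid point adjacent to $\phi$ [6]. In that case, however, the user is not told whether the run has succeeded.

## IV. Repeating Until Success

Simply repeating the twin QPEA until it succeeds gives an overhead of at most $\pi^2/8<1.234$ in the mean number of passes $\bar N$. We can do better by removing the offsets, which makes failure rarer, and by reusing the information in a failed run. We will construct a sequence of algorithms with $\bar N\to\infty$ for which, eventually,
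$$\text{Mean budget}:\quad V<(1.083\,\pi/\bar N)^2.\tag{6}$$

Two subroutines are needed, both here and in Sec. V. Fix a unit of $P=m2^K$ passes, with $m$ a positive integer, and let $y=P\epsilon$. A qubit of *size* $s$ makes $sP$ passes. To *move* the estimate by $\delta$ means to add $\delta/P$ to it, so that $y\to y-\delta$.

For a density of period $2\pi$ in $y$, define
$$c_j=\frac1{2\pi}\int_{-\pi}^{\pi}f(y)\cos jy\,dy,\qquad \ell=c_0-c_1.$$
Thus $c_0$ is the probability of the event, and $\ell$ is its contribution to $\langle1-\cos y\rangle$.

### A. The Ladder

The *ladder* turns an estimate of $\phi$ modulo $2\pi/P$ into one modulo $2\pi/m$. At rung $k=1,\dots,K$, measure two qubits of size $2^{-k}$ with $\alpha=0$. Do nothing for $(+,+)$, move the estimate by $2^k\pi$ for $(-,-)$, and stop and *reject* if the results differ.

Let the input density have period $2\pi$. Acceptance at the first rung multiplies it by
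$$2\cos^4(y/4)=\tfrac34+\cos(y/2)+\tfrac14\cos y.$$
The new density has period $2\pi$ in the variable $y/2$. In that variable its coefficients are
$$c_0'=\tfrac34c_0+\tfrac14c_1,\qquad c_1'=\tfrac12(c_0+c_1).$$
The rejection probability is therefore $c_0-c_0'=\ell/4$, and the new value of $\ell$ is also $\ell/4$. By induction,
$$\Pr(\text{reject at rung }k)=4^{-k}\ell,\qquad \big\langle(1-\cos m\epsilon)\,\mathbf 1_{\rm accept}\big\rangle=4^{-K}\ell.\tag{7}$$

This calculation holds for every periodic input density, and the ladder never changes $y$ modulo $2\pi$. So, given $y$ modulo $2\pi$, the total rejection probability is
$$\tfrac13(1-4^{-K})(1-\cos y).\tag{8}$$

### B. Refinement

The *refinement* $Y(s,\delta)$ measures one qubit of size $s$ with $\alpha=\pi/2$, and moves the estimate by $\pm\delta$ for the result $\pm$. This is the elementary step of random-walk phase estimation [16]. Following a phase distribution through its Fourier coefficients is also standard [2], [8].

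The results have probabilities $\frac12(1\pm\sin sy)$. Averaging over them at fixed $y$, the new error $y'$ satisfies
$$\langle\cos ty'\rangle=\cos t\delta\,\cos ty+\sin t\delta\,\sin ty\,\sin sy,\tag{9}$$
$$\langle y'^2\rangle=y^2-2\delta\,y\sin sy+\delta^2.\tag{10}$$
Even densities remain even. For integer $s$, (9) gives
$$c_j\to c_j\cos j\delta+\tfrac12(c_{j-s}-c_{j+s})\sin j\delta.\tag{11}$$

### C. An Algorithm With Overhead Below 1.083

Take $m=1$, and repeat the following cycle until a ladder accepts.

1. Start from a random estimate. Apply $Y(1,\pi/2)$ and $Y(1,\pi/4)$, and run the ladder.
2. If it rejects, add a uniformly random multiple of $2\pi/P$ to the estimate. Apply $Y(1,\delta)$ with the $\delta$ that maximizes $c_1$, and run the ladder again.

By (11), the first ladder receives $c_0=1$, $c_1=1/\sqrt2$ and $c_2=1/4$, with all higher coefficients zero. Its value of $\ell$ is
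$$\ell_1=1-1/\sqrt2\approx0.292893.$$

After a rejection, the random shift restores period $2\pi$. By (8), the density is then proportional to the earlier one times $1-\cos y$. Once normalized, it has $c_1=(3\sqrt2-2)/8$ and $c_2=-\sqrt2/4$. The best refinement raises $c_1$ to $[c_1^2+(1-c_2)^2/4]^{1/2}$, so the second ladder has
$$\ell_2=1-\tfrac14\sqrt{10-\sqrt2}\approx0.267462.$$

For a normalized input, rung $k$ is reached with probability $1-\ell(1-4^{1-k})/3$ and costs $2^{1-k}P$ passes. As $K\to\infty$, a ladder therefore costs $(2-2\ell/7)P$ on average and rejects with probability $\ell/3$.

The cycles are independent, and each succeeds with limiting probability $1-\ell_1\ell_2/9$. Dividing by this probability, and using (7), we obtain
$$\frac{\bar N}{P}\to\frac{4-\frac27\ell_1+\frac13\ell_1\left(3-\frac27\ell_2\right)}{1-\ell_1\ell_2/9}\approx4.23864,$$
$$P^2V\to\frac{2\ell_1(1+\ell_2/3)}{1-\ell_1\ell_2/9}\approx0.64361.$$
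The limit of $\bar N\sqrt V$ is thus less than $3.401<1.083\pi$, which proves (6). All passes spent on failed cycles are included in $\bar N$.

## V. Is a Variable Budget Necessary?

The rules of [7] allow at most $N$ passes in every run. We now show that restarting improves on the known overheads under this rule too. For every sufficiently large $N$,
$$\text{Fixed budget}:\quad V<\left(\frac{4\pi}{3N}\right)^2.\tag{12}$$
No runs are discarded, and the same bound holds for the mean-square error at every $\phi$.

The strategy is to hold part of the budget in reserve. If the ladder accepts, the reserve is spent on refinement. If it rejects, the reserve pays for a smaller copy of the whole algorithm. Consistency checks followed by restarting or backtracking were used in [16], [17] to protect approximate Bayesian methods. Here their cost and benefit can be calculated exactly.

### A. A Fixed-Budget Algorithm

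Define acute angles $\gamma$ and $\chi$ by $\sin\gamma=3/\sqrt{41}$ and $\tan\chi=1/3$. An *attempt* with unit $P=m2^K$ runs as follows.

1. Start from a random estimate. Apply $Y(2,\pi/4)$, $Y(2,\pi/8)$ and $Y(2,\gamma/2)$.
2. Measure two qubits of size 1, with $\alpha=\chi$ and $\alpha=-\chi$. Then move the estimate by $\pi$ if the first result was $-$. Take route A if the results agree, and route B if they differ.
3. On route B only, measure a qubit of size 1 with $\alpha=0$. Move the estimate by $\chi$ for $+$, and by $\pi-\chi$ for $-$. Then measure another such qubit, and reject if its result is $-$.
4. Run the ladder.
5. On route A, apply $Y(2,0.15)$ and $Y(3,0.15)$. On route B, apply $Y(1,0.1)$ and $Y(2,0.1)$.

The ladder uses fewer than $2P$ passes, so either route uses fewer than $15P$.

Given a remaining budget $n$, choose the largest $P=m2^K\le n/15$ with $1000\le m<2000$. Consecutive numbers of this form differ by a factor of at most 1.001, so
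$$P>\frac{n}{15\times1.001}.\tag{13}$$
Run an attempt. If it is accepted, return $m$ and the estimate, which is meaningful modulo $2\pi/m$. If it is rejected, begin again with the passes that remain.

If the remaining budget falls below a constant $n_0$, fixed in Sec. V-D, return $m=1$ and a random estimate. The ambiguity modulo $2\pi/m$ is removed at negligible cost in Sec. V-E.

### B. The Two Routes to the Ladder

Three uses of (11) show that the density after step 1 is
$$F(y)=1+2\sum_{j=1}^3a_j\cos2jy,\qquad a_1=\frac{\sqrt{41}}8,\quad a_2=\frac{71}{164},\quad a_3=\frac{261}{328\sqrt{41}}.$$
Put $a_0=1$, $a_{-j}=a_j$, and $a_j=0$ for $j>3$.

In step 2, the results $(+,+)$ and $(+,-)$ have likelihoods $\frac14(\cos y+\cos\chi)^2$ and $\frac14(\sin y+\sin\chi)^2$. After the move by $\pi$, which leaves $F$ unchanged, $(-,-)$ and $(-,+)$ give the same two functions. The densities for agreement and disagreement are therefore
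$$f_A=\tfrac12F(y)(\cos y+\cos\chi)^2,\qquad f_D=\tfrac12F(y)(\sin y+\sin\chi)^2.$$

Let $A_j$ and $D_j$ be the averages of $f_Ae^{ijy}$ and $f_De^{ijy}$ over a period. Expanding the squares gives
$$\begin{aligned}
A_{2j}&=\tfrac7{10}a_j+\tfrac18(a_{j-1}+a_{j+1}),& A_{2j+1}&=\tfrac{3}{2\sqrt{10}}(a_j+a_{j+1}),\\
D_{2j}&=\tfrac3{10}a_j-\tfrac18(a_{j-1}+a_{j+1}),& D_{2j+1}&=\tfrac{i}{2\sqrt{10}}(a_j-a_{j+1}).
\end{aligned}\tag{14}$$

The density $f_D$ is invariant under $y\to\pi-y$. This reflection exchanges the two results of the first qubit in step 3. After the prescribed moves, their densities are mirror images, so their sum is even. Its coefficients are
$$S_j=\operatorname{Re}\left\{e^{-ij\chi}\left[D_j+\tfrac12(D_{j-1}+D_{j+1})\right]\right\}.\tag{15}$$

Acceptance by the second qubit multiplies the density by $\frac12(1+\cos y)$. Route B thus enters the ladder with coefficients
$$B_j=\tfrac14(S_{j-1}+2S_j+S_{j+1}).\tag{16}$$
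The probability of rejection in step 3 is
$$q=\tfrac12(S_0-S_1)\approx0.006799.$$

Table I evaluates (14)–(16). The coefficients are unnormalized, so they include the probability of taking each route.

**Table I.** Fourier coefficients, each accurate to $10^{-6}$.

| $j$ | $A_j$ | $D_j$ | $S_j$ | $B_j$ |
|---|---|---|---|---|
| 0 | 0.900098 | 0.099902 | 0.099902 | 0.093103 |
| 1 | 0.854000 | 0.031561 $i$ | 0.086304 | 0.087052 |
| 2 | 0.739389 | 0.061001 | 0.075700 | 0.076726 |
| 3 | 0.585014 | 0.058101 $i$ | 0.069200 | 0.067354 |
| 4 | 0.418632 | 0.014295 | 0.055316 | 0.057162 |
| 5 | 0.264303 | 0.048803 $i$ | 0.048816 | |
| 6 | 0.141107 | −0.016834 | | |

### C. The Error of an Accepted Attempt

Consider either route, with even input density $f$ and coefficients $c_j=A_j$ or $B_j$. After the ladder, reduce $y$ modulo $2^{K+1}\pi$ to the interval $|y|\le2^K\pi$. This corresponds to reducing $\epsilon$ modulo $2\pi/m$. Multiplying the factors from the $K$ rungs, the accepted probability measure on this interval is
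$$f(y)\left[\frac{\sin(y/2)}{2^K\sin(y/2^{K+1})}\right]^4\frac{dy}{2\pi}.$$

The bracket has modulus at most $\min(1,\pi/|y|)$. By dominated convergence, the integral of any function of at most quadratic growth tends, as $K\to\infty$, to its integral against
$$g(y)\,dy=f(y)\left[\frac{\sin(y/2)}{y/2}\right]^4\frac{dy}{2\pi},\qquad y\in\mathbb R.$$

Define
$$G(t)=\int g(y)\cos ty\,dy,\qquad J(t)=-G'(t)=\int g(y)\,y\sin ty\,dy.$$
Expanding $f$ in its Fourier series gives $G(t)=\sum_jc_j\,b(t-j)$. Here $b$ is the cubic B-spline, the fourfold convolution of the indicator of $[-\frac12,\frac12]$. The only nonzero values of $b$, $b'$ and $b''$ at integers are
$$b(0)=\tfrac23,\quad b(\pm1)=\tfrac16,\quad b'(\pm1)=\mp\tfrac12,\quad b''(0)=-2,\quad b''(\pm1)=1.$$
It follows that, for integer $j$,
$$G(j)=\frac{c_{j-1}+4c_j+c_{j+1}}6,\qquad J(j)=\frac{c_{j-1}-c_{j+1}}2,\qquad\int y^2g\,dy=2\ell.\tag{17}$$

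Step 5 consists of $Y(s,\delta)$ followed by $Y(t,\delta)$. By (9), the first refinement changes $G(t)$ to
$$G(t)\cos t\delta+\tfrac12[G(t-s)-G(t+s)]\sin t\delta.$$
Differentiating in $t$ shows that it changes $J(t)$ to
$$\begin{aligned}
\tilde J={}&\Big\{J(t)-\tfrac\delta2[G(t-s)-G(t+s)]\Big\}\cos t\delta\\
&+\Big\{\delta\,G(t)+\tfrac12[J(t-s)-J(t+s)]\Big\}\sin t\delta.
\end{aligned}\tag{18}$$
Two uses of (10) now give the contribution of this route to the final second moment:
$$v=2\ell-2\delta\,[J(s)+\tilde J]+2\delta^2G(0).\tag{19}$$

**Table II.** Evaluation of (17)–(19).

| | Route A | Route B |
|---|---|---|
| $s,\ t,\ \delta$ | 2, 3, 0.15 | 1, 2, 0.1 |
| $\ell$ | 0.046097 | 0.006051 |
| $G(0)$ | 0.884732 | 0.091086 |
| $G(t-s)$ | 0.842581 | 0.086340 |
| $G(t)$ | 0.583013 | 0.076885 |
| $G(t+s)$ | 0.269492 | 0.067217 |
| $J(s)$ | 0.134493 | 0.008189 |
| $J(t-s)$ | 0.080354 | 0.008189 |
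| $J(t)$ | 0.160379 | 0.009849 |
| $J(t+s)$ | 0.138763 | 0.009782 |
| $\tilde J$ | 0.131046 | 0.010085 |
| $v$ | 0.052346 | 0.010268 |

The two values of $G(0)$ show that more than 97.5% of attempts are accepted. Errors of $10^{-6}$ in Table I change each $v$ by less than $10^{-5}$, so
$$v_A+v_B<0.06264.\tag{20}$$

Let $d$ be the distance from the final $\epsilon$ to the nearest multiple of $2\pi/m$. The refinements may carry $y$ outside $|y|\le2^K\pi$, but in every case $d\le|y|/P$. Since (20) is strict, for all sufficiently large $K$ we have
$$\langle d^2\,\mathbf 1_{\rm accept}\rangle\le0.06264/P^2.\tag{21}$$

### D. The Cost of Restarting

Suppose that a rejection occurs after $(15-r)P$ passes. Since $P\le n/15$, at least $rn/15$ passes remain. By (7), the possibilities are those in Table III.

**Table III.** The ways in which an attempt is rejected.

| Rejection | Probability | $r$ |
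|---|---|---|
| Step 3 | $q$ | $5$ |
| Route A, rung $k$ | $4^{-k}\ell_A$ | $5+2^{1-k}$ |
| Route B, rung $k$ | $4^{-k}\ell_B$ | $3+2^{1-k}$ |

For every $K$, the sum of these probabilities weighted by $(15/r)^2$ is at most
$$\rho=225\left[\frac q{25}+\ell_A\,\Sigma(5)+\ell_B\,\Sigma(3)\right],\qquad\Sigma(x)=\sum_{k\ge1}\frac1{(2^kx+2)^2}.$$
The terms of $\Sigma(x)$ with $k\ge5$ total less than $1/(768x^2)$. Adding the first four terms gives $\Sigma(5)<0.009779$ and $\Sigma(3)<0.022752$. Hence
$$\rho<0.1937.\tag{22}$$
Because $r\ge3$, the corresponding sum with weights $(15/r)^3$ is at most $5\rho<1$.

Choose $n_0\ge15000$ large enough that (21) holds whenever $n\ge n_0$. Let $W(n)$ be the mean of $d^2$ for the whole procedure with budget $n$, including all restarts. We prove by induction that
$$W(n)\le\frac{17.52}{n^2}+\frac{\pi^2n_0^3}{n^3}\qquad(n\ge1).\tag{23}$$

For $n<n_0$ this follows from $d\le\pi$. For $n\ge n_0$, a restart uses a fresh random estimate, so its mean-square error is $W$ of the remaining budget. That budget is less than $n$ and at least $rn/15$. Combining (13), (21), (22) and the induction hypothesis gives
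$$W(n)\le\frac{225\,(1.001)^2\,(0.06264)+17.52\,\rho}{n^2}+5\rho\,\frac{\pi^2n_0^3}{n^3}.$$
The first numerator is less than $14.123+3.394<17.52$, and $5\rho<1$. This proves (23).

### E. Removing the Last Ambiguity

From the total budget $N$, set aside $2\nu$ single-pass qubits, with $\nu=\lceil\sqrt N\rceil$. Use $\nu$ of them to estimate $\cos\phi$ and $\nu$ to estimate $\sin\phi$. Let $\eta=N^{-1/8}$.

By Hoeffding's inequality, both sample means are within $\eta/2$ of their true values, except with probability at most $4\exp(-N^{1/4}/8)$. This exceptional event contributes $o(N^{-2})$ to the mean-square error. Outside it, the angle formed from the two means is a coarse estimate within $\eta$ of $\phi$.

Run the procedure of Sec. V-A with $n=N-2\nu$. Its output defines $m<2000$ candidate phases, spaced by $2\pi/m$. Report the candidate nearest the coarse estimate.

If $d<\pi/m-\eta$, this is also the candidate nearest $\phi$, and the error is $d$. Otherwise $d\ge\pi/m-\eta$, while the error is at most $\pi/m+\eta$. For large $N$, the error in both cases is at most
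$$d\,\frac{\pi+2000\eta}{\pi-2000\eta}=[1+o(1)]\,d.$$

Taking $\epsilon$ in $[-\pi,\pi]$, (23) now gives, uniformly in $\phi$,
$$\langle\epsilon^2\rangle\le\frac{17.52+o(1)}{N^2}.$$
Finally, $V\le(1-\langle\epsilon^2\rangle/2)^{-2}-1$ and $17.52<(4\pi/3)^2\approx17.546$. This proves (12).

## VI. Conclusion

Multiple passes, phase feedback and projective measurements on single qubits come closer to the Heisenberg limit than earlier algorithms suggested. With these operations alone, one can obtain:

1. the exact optimal error distribution, heralded with probability above $8/\pi^2$;
2. an overhead below 1.083 in the mean number of passes;
3. an overhead below $4/3$ with a fixed number of passes.

The third result lowers the asymptotic variance by about 24% relative to the numerical value in [7], and by about 13% relative to that in [8].

All three results assume ideal gates and detectors. The first is exact for every $N=2^{K+2}-2$. The other two are asymptotic, and we have made no attempt to minimize the $N$ at which (12) begins to hold. We do not claim that 1.083 or $4/3$ is optimal. The only lower bound proved here is an overhead of 1, so the best constant for single-qubit algorithms remains to be determined.

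## References

[1] A. Luis and J. Peřina, *Phys. Rev. A*, vol. 54, p. 4564, 1996.

[2] D. W. Berry and H. M. Wiseman, *Phys. Rev. Lett.*, vol. 85, p. 5098, 2000.

[3] W. van Dam, G. M. D'Ariano, A. Ekert, C. Macchiavello, and M. Mosca, *Phys. Rev. Lett.*, vol. 98, 090501, 2007.

[4] B. L. Higgins, D. W. Berry, S. D. Bartlett, H. M. Wiseman, and G. J. Pryde, *Nature*, vol. 450, p. 393, 2007.

[5] R. B. Griffiths and C.-S. Niu, *Phys. Rev. Lett.*, vol. 76, p. 3228, 1996.

[6] R. Cleve, A. Ekert, C. Macchiavello, and M. Mosca, *Proc. R. Soc. Lond. A*, vol. 454, p. 339, 1998.

[7] H. M. Wiseman, D. W. Berry, S. D. Bartlett, B. L. Higgins, and G. J. Pryde, "Adaptive measurements in the optical quantum information laboratory," arXiv:0904.2045, 2009.

[8] B. de Neeve, A. V. Lebedev, V. Negnevitsky, and J. P. Home, "Time-adaptive phase estimation," arXiv:2405.08930, 2024.

[9] S. Kimmel, G. H. Low, and T. J. Yoder, "Robust calibration of a universal single-qubit gate-set via robust phase estimation," arXiv:1502.02677, 2015.

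[10] F. Belliardo and V. Giovannetti, "Achieving Heisenberg scaling with maximally entangled states: an analytic upper bound for the attainable root mean square error," arXiv:2007.02994, 2020.

[11] T. Kaftal and R. Demkowicz-Dobrzański, "Usefulness of an enhanced Kitaev phase-estimation algorithm in quantum metrology and computation," arXiv:1405.5897, 2014.

[12] P. Najafi, P. C. S. Costa, and D. W. Berry, "Optimum phase estimation with two control qubits," arXiv:2303.12503, 2023.

[13] J. Fiurášek, *New J. Phys.*, vol. 8, 192, 2006.

[14] B. Gendra, E. Ronco-Bonvehi, J. Calsamiglia, R. Muñoz-Tapia, and E. Bagan, *Phys. Rev. Lett.*, vol. 110, 100501, 2013.

[15] L. Fejér, *J. Reine Angew. Math.*, vol. 146, p. 53, 1916.

[16] C. Granade and N. Wiebe, "Using random walks for iterative phase estimation," arXiv:2208.04526, 2022.

[17] N. Wiebe and C. Granade, *Phys. Rev. Lett.*, vol. 117, 010503, 2016.
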